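# A short proof of global existence and scattering for three-dimensional capillary water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Germain, Masmoudi and Shatah that small localized capillary waves on deep water exist globally and scatter. The system is written as $i\partial_tv=|\nabla|^{3/2}(v+\mathcal N(v))$, where $\mathcal N$ is a gradient of order zero. The Hessian of the Hamiltonian then gives the energy estimates, and one integration by parts handles every quadratic interaction. The proof also weakens the low-frequency hypothesis and removes the cascade of growth rates.

## 1. Introduction

### 1.1. Known results

Capillary waves in the domain $\{z<h(t,x)\}$, $x\in\mathbb R^2$, are governed by

$$\partial_th=G(h)\psi,\qquad \partial_t\psi=\operatorname{div}\frac{\nabla h}{\sqrt{1+|\nabla h|^2}}-\frac12|\nabla\psi|^2+\frac{(G(h)\psi+\nabla h\cdot\nabla\psi)^2}{2(1+|\nabla h|^2)},\tag{WW}$$

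where $G(h)$ is the Dirichlet–Neumann operator. Put

$$\Lambda=|\nabla|,\quad \omega=\Lambda^{3/2},\quad \Sigma=x\cdot\nabla,\quad \Omega=x_1\partial_2-x_2\partial_1,\quad S=\tfrac32t\partial_t+\Sigma,$$

$$u=\Lambda^{1/2}h+i\psi,\qquad v=\Lambda^{1/2}u=\Lambda h+i\Lambda^{1/2}\psi .$$

We recall the norms of [5]. Let $\|w\|_{W^{s,p}_\ell}$ be the sum of $\|(1+\Lambda^s)S^j\Omega^k\partial_x^\gamma w\|_p$ over $|\gamma|=3l$ and $j+k+l\le\ell$. Given $\alpha_*$, a small auxiliary number $\iota>0$ and a large constant $C_0$, put

$$Y=\Lambda^\iota+\Lambda^{-\iota},\quad \alpha=\alpha_*+3\iota,\quad \delta=\max(C_0\epsilon,\alpha),\quad \delta'=(2K+1)\delta .$$

The norm $\|u\|_X$ is, up to equivalence, the supremum over $t\ge0$, $0\le j\le2K$ and $0\le\beta\le\frac12$ of the quantities

$$\langle t\rangle^{-(j+1)\delta}\|v\|_{W_j^{3(2K-j)+9/2,2}},\qquad \langle t\rangle^{-\delta'}\|Y^3\Lambda^\alpha u\|_{W^{9,2}_{K+8}},\qquad \|Y^2\Lambda^\alpha u\|_{W^{7,2}_{K+4}},\tag{1}$$

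$$\langle t\rangle^{1-\delta'-2\beta/3}\|Y^3\Lambda^{\alpha-\beta}v\|_{W^{7,\infty}_{K+4}},\qquad \langle t\rangle^{1-2\beta/3}\|Y\Lambda^{\alpha-\beta}v\|_{W^{5,\infty}_{K}}.\tag{2}$$

**Theorem A** (Germain–Masmoudi–Shatah [5]). *Let $K\ge10$, and let $\epsilon,\alpha_*>0$ be sufficiently small. If*

$$\|\Lambda^{1/2}u_0\|_{W^{9/2,2}_{2K}}+\|\Lambda^{\alpha_*}u_0\|_{W^{0,2}_{2K}}<\epsilon,$$

*then (WW) has a global solution with $\|u\|_X\lesssim\epsilon$. Moreover, $\|\Lambda^{1/2}(u-u_\ell)(t)\|_2\to0$ as $t\to\infty$, for some solution of $\partial_tu_\ell=-i\omega u_\ell$.*

The implicit constant may depend on $\iota$, as does the constant in the linear decay estimate of [5].

To my knowledge, the proof in [5] is the only one available. It uses geometric energy estimates for the mean curvature, a cascade of weighted energies, layer potentials, the Coifman–McIntosh–Meyer theorem and Bessel function asymptotics. It also uses a case-by-case space-time resonance analysis with normal forms, and it takes the local theory as known.

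Related global results treat different systems: finite depth [13], gravity with surface tension [4], two-dimensional capillary waves [7, 8], and gravity waves with rough nonlocalized data [6].

### 1.2. The result

Fix an integer $K\ge7$ and numbers $0<\sigma_0\le\sigma\le\frac12$. Put $N=6K+\frac92$.

A *word* $D$ is a product, possibly empty, of the letters $\partial_1,\partial_2,\partial_t,S,\Omega$, with at most $2K$ letters from $\{S,\Omega\}$. These five letters have weights $1,1,\frac32,3,3$, and $|D|$ is the total weight. Reordering a word produces a linear combination of words of no larger weight. Define

$$E_r(t)=\sum_{|D|\le r}\Big(\|\Lambda^{-\sigma}Dv(t)\|_2+\|Dv(t)\|_{H^{r-|D|}}\Big).$$

Let $P_\lambda$, $\lambda\in2^{\mathbb Z}$, be Littlewood–Paley projections with symbols $\varphi(\xi/\lambda)$, where $\varphi$ is radial and supported in $\frac12\le|\xi|\le2$.

**Theorem 1.** *There are $\epsilon_0,\kappa,C>0$, depending only on $K$ and $\sigma_0$, with the following property. If*

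$$\sum_{j+k\le2K}\Big(\|\Lambda^{-\sigma}\Sigma^j\Omega^kv_0\|_2+\|\Sigma^j\Omega^kv_0\|_{H^{N-3(j+k)}}\Big)\le\epsilon\le\epsilon_0,\tag{3}$$

*then (WW) has a unique solution with $v\in C^1([0,\infty);H^2)$ and $v(0)=v_0$. It satisfies:*

**(a)** *$E_N(t)\le C\epsilon\langle t\rangle^{C\epsilon}$ and $E_{N-11}(t)\le C\epsilon$.*

**(b)** *$\|P_\lambda Dv(t)\|_\infty\le C\epsilon\,\lambda^{\sigma-1/2}\min(\lambda^{3/2},t^{-1})$ for $|D|\le N-17$. For $|D|\le N-8$ the same bound holds with an extra factor $\langle t\rangle^{C\epsilon}$.*

**(c)** *$\|v(t)-e^{-it\omega}f_\infty\|_2\le C\epsilon\langle t\rangle^{-\kappa}$ for some $f_\infty\in L^2$.*

Theorem A follows on taking $\sigma=\frac12-\alpha_*$; see Section 6. Theorem 1 is stronger in several respects. It allows every $\alpha_*\in[0,\frac12)$ and every $K\ge7$. All energies share one growth bound $t^{C\epsilon}$. Scattering holds with a rate.

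### 1.3. What is new in the proof

1. **The Hamiltonian has order zero in $v$.** We treat the depth variable as a Hilbert space index. The Hamiltonian is then a geometric series of products and Mikhlin multipliers. This replaces the analysis of the Dirichlet–Neumann operator and reduces the quasilinear energy estimate to the identity (19). The structure survives frequency truncation, so no local existence theory is needed.

2. **Three interacting waves never share a group velocity.** We test Duhamel's formula against the increment of the profile and integrate by parts in all frequencies at once. No normal form is needed, and time resonances play no role.

3. **The sharp linear decay follows from a change of variables** that separates the phase.

Several ingredients are borrowed. The Hamiltonian is Zakharov's [14], and expanding it in a series is classical; see [3]. Energies built from time derivatives and the Hamiltonian structure were used by Rousset and Tzvetkov [10]; see also [11] for an abstract local theory. The scheme of a slowly growing high norm and a bounded low norm goes back to Klainerman [9]. The null structure of the quadratic terms, and the idea of a decay estimate with only one scaling field, come from [5]. The parity argument in item 2 is related to the nonresonance of quadratic terms along rays, used in [1, 7].

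Besides the Sobolev, Bernstein and interpolation inequalities, we use two textbook results.

* **Mikhlin's theorem** [2, Theorem 6.1.6]. Say that a Fourier multiplier has *order zero* if its symbol, with values in the bounded operators between two Hilbert spaces, satisfies $\|\partial^\gamma T(\xi)\|\le C_\gamma|\xi|^{-|\gamma|}$ for all $\gamma$. Such a multiplier is bounded on $L^p$ for $1<p<\infty$.
* **Van der Corput's lemma** [12, Chapter VIII]. If $p$ is real and $|p''|\ge t$ on an interval $I$, then $|\int_Ie^{ip}|\lesssim t^{-1/2}$.

Below, $\langle\cdot,\cdot\rangle$ is the real $L^2$ inner product, and multilinear means multilinear over $\mathbb R$. Unless stated otherwise, constants depend only on $K$ and $\sigma_0$.

## 2. The equation

### 2.1. The Hamiltonian

Assume that $\|v\|_{H^2}$ is small. Put $g=\nabla h=\nabla\Lambda^{-1}\operatorname{Re}v$ and $b=\operatorname{Im}v$. In the flattened coordinate $y=z-h(x)$, the energy is

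$$\mathcal H=\int\big(\sqrt{1+|g|^2}-1\big)\,dx+\frac12\min_{\phi|_{y=0}=\psi}\iint_{y<0}\big(|V|^2+\phi_y^2\big)\,dx\,dy,\qquad V=\nabla_x\phi-g\phi_y .$$

The last integrand is $(I+Q)F\cdot F$, where

$$F=\nabla_{x,y}\phi,\qquad Q=\begin{pmatrix}0&-g\\-g^T&|g|^2\end{pmatrix}.$$

Regard $F$ as a function of $x$ with values in the Hilbert space $L^2((-\infty,0);\mathbb C^3)$. We need two multipliers of order zero.

* $U$ has symbol $|\xi|^{-1/2}e^{y|\xi|}(i\xi,|\xi|)$. It is an $L^2$ isometry, and $Ub=\nabla_{x,y}e^{y\Lambda}\psi$. The symbol bounds follow by scaling in $y$.
* $\Pi$ is the orthogonal projection onto gradients of functions vanishing at $y=0$. To compute it, extend the horizontal components of $F$ oddly in $y$ and the vertical component evenly. Then apply the multiplier $\zeta\zeta^T/|\zeta|^2$, $\zeta=(\xi,\tau)\in\mathbb R^3$, and restrict to $y<0$. The symbol bounds follow from Plancherel's theorem in $y$.

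The minimum is taken over $F\in Ub+\operatorname{ran}\Pi$. Since $Ub$ is divergence free, $\Pi Ub=0$. The minimizer satisfies $\Pi(I+Q)F=0$, that is, $F+\Pi QF=Ub$. The minimum equals $\langle Ub,(I+Q)F\rangle$. Therefore

$$\mathcal H=\int\big(\sqrt{1+|g|^2}-1\big)\,dx+\frac12\|b\|_2^2+\frac12\sum_{k\ge0}\big\langle Ub,\,Q(-\Pi Q)^kUb\big\rangle .\tag{4}$$

We recall why (WW) is the Hamiltonian system $\partial_th=\delta\mathcal H/\delta\psi$, $\partial_t\psi=-\delta\mathcal H/\delta h$. The minimizer satisfies

$$\operatorname{div}_xV+\partial_y(\phi_y-g\cdot V)=0,\qquad (\phi_y-g\cdot V)|_{y=0}=G(h)\psi .$$

Hence $\delta\mathcal H/\delta\psi=G(h)\psi$. The series for $F$ converges in $H^2_xL^2_y$, and the equation then gives $\partial_yF\in L^2$. By minimality, $\phi$ may be frozen when $h$ is varied. Using $\nabla_x\phi_y=\partial_y(V+g\phi_y)$, we find that the kinetic energy has $h$-derivative

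$$\operatorname{div}_x\!\int_{-\infty}^0\!\phi_yV\,dy=\Big(\tfrac12|V|^2-\tfrac12\phi_y^2+\phi_y\,g\cdot V\Big)\Big|_{y=0}=\frac12|\nabla\psi|^2-\frac{(G(h)\psi+g\cdot\nabla\psi)^2}{2(1+|g|^2)}.$$

The surface energy gives the curvature term. In the variable $v$, (WW) thus reads

$$i\partial_tv=\omega\nabla\mathcal H(v),$$

where $\nabla\mathcal H$ is the $L^2$ gradient. The computation also shows that the cubic part of $\mathcal H$, which is linear in $h$, is

$$\tfrac12\int h\,\big(|\nabla\psi|^2-(\Lambda\psi)^2\big)\,dx.\tag{5}$$

### 2.2. Multilinear estimates

Expand (4) as $\mathcal H=\frac12\|v\|_2^2+\sum_{n\ge3}\frac1nH_n(v,\dots,v)$, with $H_n$ symmetric and $n$-linear. Each $H_n$ is a linear combination, with coefficients of total size at most $C^n$, of *chains*

$$\big\langle F_1,\ g_2T_2\,g_3T_3\cdots g_{n-1}T_{n-1}F_n\big\rangle .\tag{6}$$

Here the $T_j$ have order zero. The vector functions $F_1,F_n$ and the scalar functions $g_j$ are order-zero multipliers applied to the real or imaginary parts of the $n$ arguments, taken in some order. All these multipliers come from a fixed finite list.

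Let $J=\chi(\Lambda/\mu)$, $1\le\mu\le\infty$, where $\chi$ is real and smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. It has order zero uniformly in $\mu$. Define

$$\langle\mathcal N_n(w_1,\dots,w_n),w\rangle=H_{n+1}(Jw_1,\dots,Jw_n,Jw),\qquad \mathcal N(v)=\sum_{n\ge2}\mathcal N_n(v,\dots,v).$$

The derivative $\mathcal N'(v)$ is a symmetric operator. We study

$$i\partial_tv=\omega\big(v+\mathcal N(v)\big),\qquad v(0)=Jv_0,\tag{7}$$

which is (WW) when $\mu=\infty$. All our estimates are uniform in $\mu$.

Since $\partial_tS=(S+\frac32)\partial_t$ and $\Lambda^sS=(S+s)\Lambda^s$, every word satisfies

$$i\partial_tDv=\omega\big(Dv+D\mathcal N(v)\big).\tag{8}$$

If $T$ has order zero, so do $[S,T]$ and $[\Omega,T]$, whose symbols are $-\xi\cdot\nabla T$ and $\partial_\theta T$. The operator $\mathcal N_n$ is built from such multipliers and pointwise products. The Leibniz rule therefore gives, for $|D|\le N$,

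$$D\mathcal N_n(v,\dots,v)=\sum\mathcal N_n^{D_0}(D_1v,\dots,D_nv).\tag{9}$$

The sum runs over the at most $(n+1)^N$ ways of distributing the letters of $D$ among subwords $D_0,\dots,D_n$, where $D_0$ receives only letters $S,\Omega$. The symmetric operator $\mathcal N_n^{D_0}$ is obtained by commuting these letters with the multipliers. It equals $\mathcal N_n$ if $D_0$ is empty. In all cases it is given by chains as above, with a larger $C$ and a larger finite list. We write $\widetilde{\mathcal N}_n$ for any $\mathcal N_n^{D_0}$.

**Lemma 2.** *For $0\le s\le2$,*

$$\|\widetilde{\mathcal N}_n(w_1,\dots,w_n)\|_{H^s}\le C^n\|w_1\|_{H^s}\prod_{j\ge2}\|w_j\|_{W^{3,20}}.$$

*For $s=0$ one may replace $W^{3,20}$ by $W^{1,20}$, and hence by $H^2$.*

*Proof.* Let $W=W^{1,20}(\mathbb R^2)\subset L^\infty$. Products map $W\times W$ to $W$ and $W\times L^2$ to $L^2$, also when one factor is Hilbert-valued. Order-zero multipliers are bounded on $W$ and on $L^2$.

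For $s=0$ we must bound a chain with two factors in $L^2$ and the others in $W$. Take adjoints in (6) until each side of the inner product contains exactly one $L^2$ factor. Evaluate each side from the inside out. It stays in $W$ until it meets its $L^2$ factor, and it stays in $L^2$ afterwards. The Cauchy–Schwarz inequality finishes this case.

The case $s=2$ follows from the Leibniz rule. The remaining cases follow by interpolation in $w_1$. ∎

### 2.3. The quadratic term

For a symbol $q$ on $\{\xi_1+\xi_2+\xi_3=0\}\cong\mathbb R^4$, put

$$I_q(w_1,w_2,w_3)=\int q\,\hat w_1(\xi_1)\hat w_2(\xi_2)\hat w_3(\xi_3)\,d\xi_1d\xi_2 .$$

Fourier inversion of $q$ writes $I_q$ as a superposition of integrals of products of translates. Thus

$$|I_q(w_1,w_2,w_3)|\lesssim\|\hat q\|_{L^1}\|w_1\|_2\|w_2\|_2\|w_3\|_\infty,\tag{10}$$

and the $L^\infty$ norm may be placed on any factor. The norm $\|\hat q\|_{L^1}$ is invariant under linear changes of coordinates, and it is at most $C\|q\|_{H^3(\mathbb R^4)}$.

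By (5), $\langle\widetilde{\mathcal N}_2(w_1,w_2),w_3\rangle$ is a finite linear combination of forms $I_q$, evaluated on the $w_j$ or their conjugates. Up to a permutation of the variables,

$$q=m\prod_{j=1}^3\chi_j(|\xi_j|/\mu),\qquad m=\frac{|\xi_2|^{1/2}|\xi_3|^{1/2}}{|\xi_1|}\,\Big|\frac{\xi_2}{|\xi_2|}+\frac{\xi_3}{|\xi_3|}\Big|^2,$$

where $\chi_j=(r\partial_r)^{k_j}\chi$. Indeed, $m$ is invariant under rotations and dilations, so the letters of $D_0$ act only on the cutoffs.

Fix a smooth annular cutoff $\tilde\varphi$ equal to $1$ on $\operatorname{supp}\varphi$, and let $q_{\vec\lambda}=q\prod_j\tilde\varphi(\xi_j/\lambda_j)$. This vanishes unless the two largest $\lambda_j$ are comparable. Write

$$\|w\|_{B^s}=\sum_\lambda\lambda^s\|P_\lambda w\|_\infty .$$

**Lemma 3.** *We have $\|\widehat{q_{\vec\lambda}}\|_{L^1}\lesssim(\lambda_{\min}/\lambda_{\max})^{1/2}$. Consequently,*

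$$\|\Lambda^s\widetilde{\mathcal N}_2(w_1,w_2)\|_2\lesssim\|w_1\|_2\|w_2\|_{B^s},\qquad s\in\{0,\tfrac12\}.$$

*Proof.* Use as coordinates two of the variables $\xi_j/\lambda_j$, one with the smallest $\lambda_j$ and one with the largest. The third is a linear function of these with bounded coefficients. So the support is bounded, and all cutoffs have bounded derivatives.

In these coordinates, $m$ and its derivatives are $O((\lambda_2\lambda_3)^{1/2}/\lambda_1)$. This is the required bound unless $\lambda_1\ll\lambda_2\sim\lambda_3$. In that case

$$\frac{\xi_2}{|\xi_2|}+\frac{\xi_3}{|\xi_3|}=\frac{\xi_2}{|\xi_2|}-\frac{\xi_2+\xi_1}{|\xi_2+\xi_1|}$$

and its derivatives are $O(\lambda_1/\lambda_2)$. Hence $m$ and its derivatives are $O(\lambda_1/\lambda_2)$. This proves the first claim.

By (10),

$$|\langle\widetilde{\mathcal N}_2(w_1,P_{\lambda_2}w_2),\Lambda^sw_3\rangle|\lesssim\|P_{\lambda_2}w_2\|_\infty\sum_{\lambda_1,\lambda_3}\Big(\frac{\lambda_{\min}}{\lambda_{\max}}\Big)^{1/2}\lambda_3^s\,\|P_{\lambda_1}w_1\|_2\|P_{\lambda_3}w_3\|_2,$$

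where only two ranges occur. If $\lambda_1\sim\lambda_3\gtrsim\lambda_2$, the coefficient is $O(\lambda_2^s)$ and we use Cauchy–Schwarz. If $\max(\lambda_1,\lambda_3)\sim\lambda_2$, the coefficients sum geometrically to $O(\lambda_2^s)$. Summing over $\lambda_2$ proves the second claim. ∎

## 3. Two estimates for free waves

Define

$$\|f\|_*=\sum_{\Gamma\in\{1,\Omega,\Omega^2,\Sigma,\Sigma\Omega\}}\|\Lambda^{-\sigma}\Gamma f\|_2,\qquad \|f\|_{**}=\sum_{|\gamma|\le2}\|\partial_x^\gamma f\|_* .$$

**Lemma 4.** *For $t>0$, $\ \|P_\lambda e^{-it\omega}f\|_\infty\lesssim t^{-1}\lambda^{\sigma-1/2}\|f\|_*$.*

*Proof.* By scaling and rotation, it suffices to take $\lambda=1$ and to evaluate at $x=(r,0)$, $r\ge0$. In polar coordinates on the Fourier side, $\Omega$ becomes $\partial_\theta$ and $\Sigma$ becomes $-\rho\partial_\rho-2$. So it suffices to show, for smooth $F$ supported in $\frac12\le\rho\le2$, that

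$$\Big|\iint e^{i(r\rho\cos\theta-t\rho^{3/2})}F\,d\rho\,d\theta\Big|\lesssim t^{-1}\big\|(F,F_\theta,F_{\theta\theta},F_\rho,F_{\rho\theta})\big\|_{L^1}.$$

Where $r\cos\theta\le t/2$, the $\rho$-derivative of the phase has size at least $t/2$, and the second $\rho$-derivative is $O(t)$. One integration by parts in $\rho$ gives the bound there. After a smooth cutoff in $\theta$, we may therefore assume that $r\ge t/2$ and that $F$ is supported in $|\theta|\le2\pi/3$.

Replace $\theta$ by $s=\sqrt{2\rho}\,\sin(\theta/2)$. This is a smooth change of variables near the support, and $\rho\cos\theta=\rho-s^2$. The integral becomes

$$\iint e^{i(r\rho-t\rho^{3/2})}\,e^{-irs^2}\,\tilde F(\rho,s)\,d\rho\,ds .$$

By van der Corput's lemma, each exponential has a primitive of size $O(t^{-1/2})$. Integrating by parts once in each variable gives the bound $Ct^{-1}\|\partial_\rho\partial_s\tilde F\|_{L^1}$. In the old coordinates, $\partial_s$ is a smooth multiple of $\partial_\theta$, and the new $\partial_\rho$ is the old one plus a smooth multiple of $\partial_\theta$. Hence only the five listed functions occur. ∎

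**Lemma 5.** *There is $\kappa\in(0,\frac1{20}]$ such that, for $t\ge1$ and $\frac12\le s\le\frac32$,*

$$\big|\big\langle\widetilde{\mathcal N}_2(e^{-it\omega}f_1,e^{-it\omega}f_2),\Lambda^se^{-it\omega}f_3\big\rangle\big|\lesssim t^{-1-4\kappa}\prod_{j=1}^3\|f_j\|_{**}.$$

*Proof.* Normalize $\|f_j\|_{**}=1$. By Lemma 4 and the definition of the norm,

$$\|P_\lambda f_j\|_2+t\lambda^{1/2}\|P_\lambda e^{-it\omega}f_j\|_\infty\lesssim\lambda^\sigma\langle\lambda\rangle^{-2},\qquad \|\nabla_\xi\widehat{P_\lambda f_j}\|_2\lesssim\lambda^{\sigma-1}.\tag{11}$$

Decompose all three functions dyadically. Apply (10) and Lemma 3, with the third factor in $L^\infty$. Each piece is $O\big(t^{-1}\prod_j\min(\lambda_j,\lambda_j^{-1})^\sigma\big)$. So for $R\ge1$, the pieces with some $\lambda_j\notin[R^{-1},R]$ contribute $O(t^{-1}R^{-\sigma})$ in total.

Each remaining piece is a combination of integrals

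$$\int e^{it\Phi}\,q_{\vec\lambda}|\xi_3|^s\prod_j\hat k_j(\xi_j)\,d\xi_1d\xi_2,\qquad \Phi=\sum_{j=1}^3e_j|\xi_j|^{3/2},\quad e_j=\pm1,$$

where $k_j$ is $P_{\lambda_j}f_j$ or its conjugate. The group velocity $c(\xi)=\frac32|\xi|^{-1/2}\xi$ is continuous, odd and injective, and

$$\nabla_{\xi_1,\xi_2}\Phi=\big(c(e_1\xi_1)-c(e_3\xi_3),\ c(e_2\xi_2)-c(e_3\xi_3)\big).$$

If this vanishes, then $e_1\xi_1=e_2\xi_2=e_3\xi_3=:\xi$, and so $0=\sum\xi_j=(e_1+e_2+e_3)\xi$. A sum of three signs is not zero. Hence $\nabla\Phi$ vanishes only at the origin. By homogeneity, $|\nabla\Phi|\gtrsim R^{-1/2}$ on the support.

Integrate by parts once, using

$$e^{it\Phi}=\frac{\nabla\Phi\cdot\nabla e^{it\Phi}}{it|\nabla\Phi|^2}.$$

We obtain $t^{-1}$ times integrals of the same type, in which at most one $\hat k_j$ is differentiated. Their symbols are supported where $R^{-1}\lesssim|\xi_j|\lesssim R$ for all $j$, and they have $H^3$ norm $O(R^C)$. Apply (10) with an undifferentiated wave in $L^\infty$. By (11), this gains a second factor $t^{-1}$, at the cost of a fixed power of $R$.

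Altogether the bound is $O(t^{-1}R^{-\sigma}+t^{-2}R^{C_1})$, with $C_1$ an absolute constant. Take $R=t^{1/(2C_1)}$. ∎

## 4. Uniform bounds for the truncated equation

Fix $\mu<\infty$. Let $\mathcal B$ be the Banach space of functions with Fourier support in $|\xi|\le2\mu$ and finite norm $\sum_{j+k\le2K}\|\Lambda^{-\sigma}\Sigma^j\Omega^kv\|_2$.

When $\Sigma^j\Omega^k$ is distributed as in (9), at most $2K$ arguments are differentiated. By Lemma 2, the right side of (7) is therefore a smooth map from $\{v\in\mathcal B:\|v\|_{H^2}<2c_0\}$ to $\mathcal B$, Lipschitz on bounded subsets. Here $c_0>0$ does not depend on $\mu$.

So (7) is an ordinary differential equation in $\mathcal B$. Its solution is smooth in $t$, and it continues as long as $\|v\|_{H^2}\le c_0$ and $\|v\|_{\mathcal B}$ stays bounded. In particular, all norms below are finite and continuous in $t$, and all computations are justified.

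Let $\epsilon\le\eta\ll1$, and assume that

$$E_{N-11}(t)\le\eta\quad\text{on }[0,T].\tag{12}$$

We will improve this bound. Constants do not depend on $\mu$, $\eta$ or $T$.

### Step 1. Bounds for the nonlinearity

Put

$$A(t)=\sum_{|D|\le N/2+3}\|Dv\|_{B^{1/2}},\qquad a(t)=\sum_{|D|\le N/2+3}\|Dv\|_{20}.$$

Since $K\ge7$, we have $N/2+10\le N-11$. Bernstein's inequality gives $A\lesssim E_{N/2+5}\le\eta$. It also gives

$$\|P_\lambda w\|_{20}\lesssim\|w\|_2^{1/10}\min\big(\lambda\|w\|_2,\ \lambda^{-1/2}\|w\|_{B^{1/2}}\big)^{9/10}.$$

Summing in $\lambda$, we get $\|w\|_{20}\lesssim\|w\|_2^{2/5}\|w\|_{B^{1/2}}^{3/5}$. Thus

$$a\lesssim\eta,\qquad a^2\lesssim\eta^{4/5}A^{6/5}\lesssim A.\tag{13}$$

Let $\mathcal T$ be a term of (9), and label the subwords so that $D_1$ is the heaviest of $D_1,\dots,D_n$. The others have weight at most $N/2$. Lemma 2, and Lemma 3 applied to $\mathcal T$ and $\nabla\mathcal T$, give

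$$\begin{aligned}\|\mathcal T\|_{H^s}&\le C^na^{n-1}\|D_1v\|_{H^s}&&(0\le s\le2),\\ \|\Lambda^s\mathcal T\|_2&\lesssim A\|D_1v\|_{H^1}&&(n=2,\ \tfrac12\le s\le\tfrac32).\end{aligned}\tag{14}$$

Summing over the terms and using (13), we obtain three bounds for $|D|\le N$:

$$\|D\mathcal N(v)\|_{H^{N-|D|}}\lesssim\eta E_N,\tag{15}$$

$$\|\Lambda^sD\mathcal N(v)\|_2\lesssim AE_{|D|+3/2}\qquad(\tfrac12\le s\le\tfrac32,\ |D|\le N-\tfrac32),\tag{16}$$

$$\big\|\omega\big(D\mathcal N(v)-\mathcal N'(v)Dv\big)\big\|_2\lesssim AE_N\qquad\text{if }D\text{ contains neither }\partial_1\text{ nor }\partial_2.\tag{17}$$

For (15), first absorb up to $\lfloor N-|D|\rfloor$ spatial derivatives into $D$.

For (17) with $D$ nonempty, $\mathcal N'(v)Dv$ is exactly the sum of the terms in which one argument receives every letter. Each letter has weight at least $\frac32$, so all other terms have $|D_1|\le N-\frac32$. If $D$ is empty, all terms have $|D_1|=0$. In both cases (14) applies with $s=\frac32$.

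We also record that, without assuming (12),

$$E_N(0)\lesssim\epsilon .$$

To see this, let $E^{(l)}$ be the part of $E_N(0)$ coming from words with at most $l$ letters $\partial_t$. By (3), $E^{(0)}\lesssim\epsilon$. The proof of (15) involves only subwords of $D$ and their spatial derivatives. So if $E^{(l-1)}$ is small, that proof and (8) give $E^{(l)}\lesssim E^{(l-1)}$. Induction on $l$ proves the claim.

### Step 2. Decay

Let $f_D=e^{it\omega}Dv$. By (8),

$$\partial_tf_D=-ie^{it\omega}\omega D\mathcal N(v).$$

Both $S$ and $\Omega$ commute with $e^{it\omega}$. Hence $\Omega f_D=f_{\Omega D}$ and $\Sigma f_D=f_{SD}-\frac32t\partial_tf_D$.

A word with $|D|\le N-8$ has at most $2K-2$ letters $S,\Omega$, so two more may be added. Applying (16) with $s=\frac32-\sigma$ to $D$ and $\Omega D$, we get

$$\|f_D\|_*\lesssim(1+tA)E_{|D|+6}\qquad(|D|\le N-8).$$

Use Lemma 4 for $f_D$ when $\lambda\le1$, and for $\nabla f_D$ when $\lambda>1$. Since $\sum_\lambda\min(\lambda^\sigma,\lambda^{\sigma-1})\lesssim1$, this gives

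$$A\lesssim t^{-1}\sum_{|D|\le N/2+4}\|f_D\|_*\lesssim(t^{-1}+A)E_{N/2+10}\le(t^{-1}+A)\eta .$$

Absorb the last term, and recall that $A\lesssim\eta$. Together with (13), we conclude that

$$A\lesssim\eta\langle t\rangle^{-1},\qquad a^2\lesssim\eta^2\langle t\rangle^{-6/5},\qquad \|f_D\|_*\lesssim E_{|D|+6}\quad(|D|\le N-8).\tag{18}$$

### Step 3. The energy estimate

Let $L=I+\mathcal N'(v)$ be the Hessian of the truncated Hamiltonian. It is symmetric, and $\|L-I\|_{L^2\to L^2}\lesssim\eta$ by Lemma 2. Its time derivative is

$$\dot Lw=\sum_{n\ge2}n(n-1)\,\mathcal N_n(w,\partial_tv,v,\dots,v).$$

By Lemmas 2 and 3, followed by (7), (13) and (16),

$$\|\dot L\|_{L^2\to L^2}\lesssim\|\partial_tv\|_{B^0}+a^2\lesssim\|\nabla v\|_{B^{1/2}}+\|\omega\mathcal N(v)\|_{H^2}+a^2\lesssim A .$$

Let $Z$ range over the words $S^j\Omega^k$ with $j+k\le2K$. The number $n_Z=\frac23(N-|Z|)$ is an integer, and $n_Z\ge3$. Define

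$$\mathcal E=\sum_Z\Big(\|\Lambda^{-\sigma}Zv\|_2^2+\sum_{l=0}^{n_Z}\langle L\partial_t^lZv,\partial_t^lZv\rangle\Big).$$

We claim that $\mathcal E\sim E_N^2$. The upper bound is clear. For the lower bound, iterate (8):

$$\partial_t^lZv=(-i\omega)^lZv+\sum_{l'<l}(-i\omega)^{l-l'}\partial_t^{l'}Z\mathcal N(v).$$

By (15), the sum is $O(\eta E_N)$ in $\dot H^{-\sigma}\cap H^{N-|Z|-3l/2}$. Taking $l=n_Z$ gives

$$\|Zv\|_{H^{N-|Z|}}\lesssim\mathcal E^{1/2}+\eta E_N .$$

The same identity then bounds each $\partial_t^lZv$ in $\dot H^{-\sigma}\cap H^{N-|Z|-3l/2}$ by $C(\mathcal E^{1/2}+\eta E_N)$. Every word is a combination of words $\partial_x^\gamma\partial_t^lZ$ of no larger weight. Hence $E_N\lesssim\mathcal E^{1/2}+\eta E_N$, which proves the claim.

Now let $D=\partial_t^lZ$ and $w=Dv$. Equation (8) reads

$$i\partial_tw=\omega(Lw+F_D),\qquad F_D=D\mathcal N(v)-\mathcal N'(v)Dv .$$

Since $i\omega$ is skew-symmetric, $\langle Lw,i\omega Lw\rangle=0$. Therefore

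$$\frac d{dt}\langle Lw,w\rangle=\langle\dot Lw,w\rangle-2\langle Lw,i\omega F_D\rangle .\tag{19}$$

By (17) and the bound for $\dot L$, the right side is $O(AE_N^2)$. By (8) and (16), so is $\frac d{dt}\|\Lambda^{-\sigma}Zv\|_2^2$. Thus $\mathcal E'\lesssim\eta\langle t\rangle^{-1}\mathcal E$, and Gronwall's inequality gives

$$E_N(t)\lesssim\epsilon\langle t\rangle^{C\eta}.\tag{20}$$

### Step 4. Convergence of the profiles

Let $|D|\le N-10$ and $1\le t_1\le t_2\le\min(2t_1,T)$. Put $\Theta=f_D(t_2)-f_D(t_1)$. By (18) and (20), for every subword $D'$ of $D$ and every $t\in[t_1,t_2]$,

$$\|f_{D'}(t)\|_{**}+\|\Theta\|_{**}\lesssim\epsilon t_1^{C\eta}.$$

Test the equation for $f_D$ against $\Lambda^{-2\sigma}\Theta$:

$$\|\Lambda^{-\sigma}\Theta\|_2^2=\int_{t_1}^{t_2}\big\langle D\mathcal N(v),\ \Lambda^{3/2-2\sigma}e^{-it\omega}i\Theta\big\rangle\,dt .$$

Expand $D\mathcal N(v)$ by (9). By Lemma 5, the quadratic terms contribute $O(\epsilon^3t_1^{-1-4\kappa+C\eta})$ to the integrand. By (14), the other terms of $D\mathcal N(v)$ have total $L^2$ norm $O(a^2E_N)$. By (18) and (20), they contribute $O(\eta^2\epsilon^2t_1^{-6/5+C\eta})$.

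For small $\eta$ it follows that $\|\Lambda^{-\sigma}\Theta\|_2\lesssim\epsilon t_1^{-\kappa}$. Summing over dyadic time intervals, we obtain

$$\|\Lambda^{-\sigma}(f_D(t_2)-f_D(t_1))\|_2\lesssim\epsilon t_1^{-\kappa}\qquad(1\le t_1\le t_2\le T,\ |D|\le N-10).\tag{21}$$

### Step 5. Closing the bootstrap

All weights lie in $\frac12\mathbb Z$, and $1-\sigma\ge\frac12$. Therefore

$$E_{N-11}\lesssim\sum_{|D|\le N-10}\|\Lambda^{-\sigma}f_D\|_2 .$$

Use (20) for $t\le1$ and (21) for $t\ge1$. This gives $E_{N-11}\le C_*\epsilon$ on $[0,T]$, with $C_*$ independent of $\eta$. We may assume that $C_*\ge1$ and $E_N(0)\le C_*\epsilon$.

Choose $\eta=2C_*\epsilon$, with $\epsilon_0$ small. By continuity, (12) holds on the whole interval of existence. Since $\Sigma=S-\frac32t\partial_t$, we have $\|v\|_{\mathcal B}\lesssim\langle t\rangle^{2K}E_N$. Hence the solution of (7) is global.

It satisfies (a) by (12) and (20). It satisfies (b) by Bernstein's inequality, Lemma 4 and (18). Finally, (21) for $D=1,\partial_1,\partial_2$ gives

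$$\|e^{it_2\omega}v(t_2)-e^{it_1\omega}v(t_1)\|_2\lesssim\epsilon t_1^{-\kappa}\qquad(1\le t_1\le t_2).\tag{22}$$

## 5. Proof of Theorem 1

**Existence.** Let $v^\mu$ be the solutions just constructed. On bounded time intervals, and uniformly in $\mu$, the functions $v^\mu$ and $\partial_tv^\mu$ are bounded in $H^5$. Likewise $\Lambda^{-\sigma}v^\mu$, $\Sigma v^\mu$ and $\Omega v^\mu$ are bounded in $L^2$.

Thus $\hat v^\mu(t)$ is bounded in $H^1$ on each annulus, and very low and very high frequencies contribute uniformly little to $\|v^\mu(t)\|_{H^4}$. By the theorems of Rellich and Arzelà–Ascoli, $v^\mu\to v$ in $C_{\rm loc}([0,\infty);H^4)$ along a sequence $\mu\to\infty$.

By Lemma 2, the nonlinearities converge locally uniformly in $L^2$. By (15) and interpolation, they also converge in $H^4$. So $v\in C^1([0,\infty);H^2)$ solves (7) with $\mu=\infty$, which is (WW).

For $|D|\le N$, the functions $Dv^\mu$ are locally bounded in $L^2$. By (8) and (15), their time derivatives are locally bounded in $H^{-3/2}$. Hence $Dv^\mu(t)\rightharpoonup Dv(t)$ for every $t$. The bounds (a), (b) and (22) pass to the limit, and (22) implies (c).

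**Uniqueness.** Suppose that another solution $\tilde v\in C^1H^2$ agrees with $v$ at some time. Near that time both are small in $H^2$. The difference $w=v-\tilde v$ solves

$$i\partial_tw=\omega Lw,\qquad L=I+\int_0^1\mathcal N'(\tilde v+\theta w)\,d\theta .$$

This $L$ is symmetric. By Lemma 2 it is close to $I$, and $\dot L$ is bounded on $L^2$. Identity (19), with no source term, and Gronwall's inequality give $w=0$ near that time. So the set of times at which $v=\tilde v$ is open and closed. ∎

## 6. Proof of Theorem A

Let $K\ge10$, $\alpha_*\le\frac14$ and $\iota\le\frac1{24}$. Take $\sigma_0=\frac14$ and $\sigma=\frac12-\alpha_*$, so that $\Lambda^{\alpha_*}u=\Lambda^{-\sigma}v$. Powers of $\Lambda$, and hence of $Y$, can be moved past words, at the cost of terms with fewer letters $S$. Thus the hypothesis of Theorem A implies (3) with $C\epsilon$ in place of $\epsilon$.

Theorem 1 gives a global solution. Part (c) gives scattering, with $u_\ell=\Lambda^{-1/2}e^{-it\omega}f_\infty$. For large $C_0$, the factors $\langle t\rangle^{C\epsilon}$ are at most $\langle t\rangle^\delta$. It remains to bound the quantities (1) and (2).

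**The $L^2$ norms.** The functions $Y^3\Lambda^\alpha u$ and $Y^2\Lambda^\alpha u$ are sums of terms $\Lambda^sv$ with $-\sigma\le s\le0$. So the three Sobolev norms in (1) are controlled by $E_N$, $E_{3K+33}$ and $E_{3K+19}$, respectively. For $K\ge10$ we have $3K+33\le N$ and $3K+19\le N-11$. Part (a) gives the required bounds.

**The $L^\infty$ norms at frequencies $\lambda>1$.** Here $\min(\lambda^{3/2},t^{-1})\lesssim\lambda^{3/2}\langle t\rangle^{-1}$. Apply (b) with nine additional spatial derivatives for the first norm in (2), and seven for the second. This is allowed because $3K+21\le N-8$ and $3K+7\le N-17$. The resulting dyadic sums are at most $\sum_{\lambda>1}\lambda^{6\iota-1/2}<\infty$.

**The $L^\infty$ norms at frequencies $\lambda\le1$.** For $0\le\theta\le\frac32$,

$$\lambda^{\sigma-1/2}\min(\lambda^{3/2},t^{-1})\lesssim\lambda^{\theta-\alpha_*}\langle t\rangle^{-1+2\theta/3}.$$

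In the second norm of (2), the multiplier has size $\lambda^{\alpha_*+2\iota-\beta}$. Take $\theta=\beta$ and sum $\lambda^{2\iota}$.

In the first norm, the multiplier has size $\lambda^{\alpha_*-\beta}$. Take $\theta=\beta+\iota$ and sum $\lambda^\iota$. The loss is $\langle t\rangle^{\delta+2\iota/3}\le\langle t\rangle^{\delta'}$, as allowed.

These bounds are uniform in $\beta$. Hence $\|u\|_X\lesssim\epsilon$. ∎
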